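\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chromatic Ramsey numbers of\\ acyclic hypergraphs are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic Ramsey number $\chi(T,t)$ of an acyclic $r$-uniform hypergraph $T$ is the least $m$ such that every $t$-colouring of the edges of every $r$-uniform hypergraph of chromatic number at least $m$ contains a monochromatic copy of $T$. Gy\'arf\'as, Riasanovsky, and Sherman-Bennett gave a general upper bound which is exponential in $t$, and a general lower bound which can be of order $\sqrt t$. We show that $\chi(T,t)=\Theta(t)$ for every $T$ with at least two edges. We also determine $\chi(T,t)$ to within one for stars and exactly for matchings. Finally, we answer a question of the same authors in the negative: in every even uniformity there are hypergraphs whose chromatic number exceeds that of their non-trivial 1-intersection graph.
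\end{abstract}

\section{Introduction}\label{intro}

An $r$-graph is a hypergraph all of whose edges have size $r$. A colouring of the vertices of an $r$-graph $H$ is proper if no edge is monochromatic, and the chromatic number $\chi(H)$ is the least number of colours in a proper colouring. An $r$-graph $T$ is acyclic if its vertex-edge incidence graph is a forest. For an acyclic $r$-graph $T$ and a positive integer $t$, the chromatic Ramsey number $\chi(T,t)$ is the least $m$ such that, whenever $H$ is an $r$-graph with $\chi(H)\geq m$, every colouring of the edges of $H$ in $t$ colours contains a monochromatic copy of $T$. Only acyclic $T$ can have such an $m$, since Erd\H{o}s and Hajnal \cite{EH} showed that there are $r$-graphs of arbitrarily large girth and chromatic number.

For graphs this parameter was studied by Bialostocki and Gy\'arf\'as \cite{BG} and by Garrison \cite{garrison}, who compared it with the ordinary Ramsey number. In that setting it is easily seen to be at most linear in $t$, because a graph which excludes a forest has bounded average degree. This reasoning does not apply directly when $r\geq3$, as an $r$-graph which excludes an acyclic $r$-graph can have arbitrarily large average degree.

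The case of one colour was settled by Loh \cite{loh}, who proved that every $r$-graph of chromatic number greater than $k$ contains every $r$-uniform hypertree with $k$ edges (see also Gy\'arf\'as and Lehel \cite{GL}). The multi-colour problem was introduced by Gy\'arf\'as, Riasanovsky, and Sherman-Bennett in \cite{GRS}. Writing $R(T,t)$ for the usual $t$-colour Ramsey number of $T$, they observed that
\begin{equation}\label{old}
\bigg\lceil\frac{R(T,t)-1}{r-1}\bigg\rceil+1\leq\chi(T,t)\leq|E(T)|^t+1.
\end{equation}
The lower bound comes from complete $r$-graphs, and the upper bound from multiplying together proper colourings of the $t$ monochromatic subhypergraphs.

They obtained linear upper bounds for two families. Let $M_k^r$ be the matching consisting of $k$ disjoint edges of size $r$, and let $S_k^r$ be the star consisting of $k$ edges of size $r$ which share one vertex and are otherwise disjoint. It is shown in \cite{GRS} that
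\[
\chi(M_k^r,t)\leq(t-1)(k-1)+2k\qquad\text{and}\qquad\chi(S_k^r,t)\leq t(k-1)+2.
\]
Even for stars, however, this does not determine the order of growth. Axenovich, Gy\'arf\'as, Liu, and Mubayi \cite{AGLM} proved that $R(S_2^3,t)=(1+o(1))\sqrt{6t}$, so here the lower bound in \eqref{old} is only of order $\sqrt t$.

Our main result determines the order of growth for every acyclic hypergraph. Write $\Delta(T)$ for the maximum degree of $T$ and $\nu(T)$ for its largest number of pairwise disjoint edges.

\begin{theorem}\label{main}
Let $r\geq2$ and $t\geq1$ be integers, and let $T$ be an acyclic $r$-graph with $n$ vertices and at least two edges. Then
\[
\max\bigg\{\Delta(T)-1,\ \frac{\nu(T)-1}{r-1}\bigg\}\cdot t<\chi(T,t)\leq2(n-r)t+1.
\]
In particular, $\chi(T,t)=\Theta(t)$ for every such $T$.
\end{theorem}

The upper bound is a short reduction to degenerate graphs. For the lower bound we replace complete hypergraphs by a recursive construction, in which each additional edge colour raises the chromatic number by one.

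The star $S_2^r$ is closely connected with another problem from \cite{GRS}. The 1-intersection graph $H^{[1]}$ of a hypergraph $H$ has the edges of $H$ as its vertices, two of them being adjacent if they have exactly one vertex in common. Lov\'asz \cite{lovasz} showed that $H$ is 2-colourable if $H^{[1]}$ has no edges. Gy\'arf\'as, Riasanovsky, and Sherman-Bennett proved that $\chi(H)\leq\chi(H^{[1]})$ for every 3-graph $H$ with $\chi(H^{[1]})\geq2$, and asked whether the same holds for $r$-graphs for all $r\geq3$. Bl\'azsik and Lemons \cite{BL} proved the inequality for all hypergraphs with $\chi(H^{[1]})\in\{2,4\}$. We will see that it fails for every even $r\geq4$ and every odd value of $\chi(H^{[1]})$ from three onwards.

Section~\ref{sect_main} contains three lemmas and the deduction of Theorem~\ref{main}. In Section~\ref{sect_ext} we obtain sharper results for stars and matchings, answer the question on 1-intersection graphs, and list some problems which remain open.

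All hypergraphs are finite, copies need not be induced, and the acyclic hypergraphs we consider have no isolated vertices. For $U\subseteq V(H)$ we denote by $H[U]$ the hypergraph on $U$ formed by the edges of $H$ contained in $U$. We write $[d]$ for $\{1,\ldots,d\}$.

\section{Preliminary lemmas and proof of Theorem~\ref{main}}\label{sect_main}

A graph is $d$-degenerate if its vertices can be ordered so that each has at most $d$ later neighbours. Our first lemma says that, however many edges a $T$-free hypergraph has, it can be properly coloured by properly colouring a sparse graph.

\begin{lemma}\label{sparse}
Let $r\geq2$, let $T$ be an acyclic $r$-graph with $n$ vertices, and let $H$ be an $r$-graph containing no copy of $T$. Then there is an $(n-r)$-degenerate graph $G$ on $V(H)$ such that every edge of $H$ contains an edge of $G$.
\end{lemma}

\begin{proof}
We first show that every non-empty $U\subseteq V(H)$ contains a vertex $v$ and a set $X\subseteq U\setminus\{v\}$ with $|X|\leq n-r$ such that every edge of $H[U]$ containing $v$ meets $X$. Suppose that this fails for some $U$. Then $|U|>n-r$, since otherwise we could take any $v\in U$ and $X=U\setminus\{v\}$.

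As $T$ is acyclic, its edges can be listed as $e_1,\ldots,e_k$ so that each $e_j$ has at most one vertex in $e_1\cup\cdots\cup e_{j-1}$. We embed them into $H[U]$ in this order. Suppose that $e_1,\ldots,e_{j-1}$ have been embedded, and let $W$ be the set of vertices used.

If $e_j$ meets an earlier edge, then it has $r-1$ new vertices, so $|W|\leq n-r+1$. Let $v$ be the image of its remaining vertex. By our assumption, some edge of $H[U]$ contains $v$ and avoids $W\setminus\{v\}$, and we use this edge for $e_j$. If $e_j$ meets no earlier edge, then $|W|\leq n-r$, so there is a vertex $v\in U\setminus W$. Some edge of $H[U]$ contains $v$ and avoids $W$, and we use this edge for $e_j$. After $k$ steps we have a copy of $T$, which is a contradiction.

By applying this statement repeatedly, we can order the vertices of $H$ as $v_1,\ldots,v_N$ and find sets $X_j\subseteq\{v_{j+1},\ldots,v_N\}$ of size at most $n-r$ such that $X_j$ meets every edge of $H$ whose first vertex is $v_j$. The graph in which each $v_j$ is joined to all of $X_j$ has the required properties.
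\end{proof}

We now turn to the lower bound.

\begin{definition}\label{good}
A colouring of the edges of a hypergraph is \emph{good} if no two edges of the same colour have exactly one vertex in common.
\end{definition}

The good colourings of $H$ are precisely the proper vertex colourings of $H^{[1]}$. In particular, a good colouring of a graph is a proper edge colouring.

The construction in the next lemma is in the spirit of Tutte's construction of triangle-free graphs of large chromatic number \cite{descartes}: a monochromatic set is forced to appear, and it denies its colour to a private copy of a smaller example. We use an example of lower uniformity to supply the monochromatic set, which allows us to keep the edge colouring good.

\begin{lemma}\label{recursion}
For all integers $r\geq2$ and $d\geq1$ there is an $r$-graph $H(r,d)$ which has chromatic number at least $d$ and admits a good colouring with at most $d$ colours.
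\end{lemma}

\begin{proof}
We use induction on $r+d$. Let $H(r,1)$ be a single vertex. Let $H(2,d)$ be the complete graph on $[d]$, in which we give the edge $ij$ the colour $i+j$ modulo $d$.

Now let $r\geq3$ and $d\geq2$. Let $A=H(r-1,d)$, and fix a good colouring $\varphi$ of $A$ with colours from $[d]$. For each edge $e$ of $A$ let $B_e$ be a copy of $H(r,d-1)$, where these copies are disjoint from each other and from $A$. The vertex set of $H(r,d)$ is the union of the vertex sets of $A$ and the $B_e$. Its edges are the edges of all the $B_e$, together with the sets
\[
e\cup\{v\}\qquad\text{for $e\in E(A)$ and $v\in V(B_e)$.}
\]
Give $e\cup\{v\}$ the colour $\varphi(e)$, and give $B_e$ a good colouring with colours from $[d]\setminus\{\varphi(e)\}$.

To check that this colouring is good, consider two distinct edges of the same colour. If each lies in one of the copies $B_e$, then either they are disjoint or they lie in the same copy, whose colouring is good. If one is $e\cup\{v\}$ and the other lies in $B_f$, then $f\neq e$ because $\varphi(e)$ is not used on $B_e$, and so the two edges are disjoint. Finally, suppose that they are $e\cup\{v\}$ and $f\cup\{w\}$. If $e=f$, then they share $r-1\geq2$ vertices. If $e\neq f$, then $v\neq w$, so their intersection is $e\cap f$. This does not have size one, since $\varphi(e)=\varphi(f)$ and $\varphi$ is good.

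Suppose that $H(r,d)$ has a proper vertex colouring with $d-1$ colours. Since $\chi(A)\geq d$, all the vertices of some edge $e$ of $A$ receive the same colour. No vertex $v$ of $B_e$ can receive this colour, as $e\cup\{v\}$ is an edge. Hence $B_e$ is properly coloured with at most $d-2$ colours, which contradicts $\chi(B_e)\geq d-1$.
\end{proof}

The last ingredient is the standard extremal colouring for the Ramsey problem for matchings (see \cite{AFL}).

\begin{lemma}\label{complete}
For all integers $r,k\geq2$ and $t\geq1$ there is an $r$-graph of chromatic number $k+\lceil t(k-1)/(r-1)\rceil$ whose edges can be coloured in $t$ colours with no monochromatic $M_k^r$.
\end{lemma}

\begin{proof}
Take the complete $r$-graph on
\[
N=(t-1)(k-1)+kr-1=t(k-1)+k(r-1)
\]
vertices. Its chromatic number is $\lceil N/(r-1)\rceil$, which is the stated value. Choose disjoint sets $A_1,\ldots,A_{t-1}$ of $k-1$ vertices each. Colour an edge with the least $i$ for which it meets $A_i$, and with $t$ if there is no such $i$. For $i<t$ every edge of colour $i$ meets $A_i$, while the edges of colour $t$ lie in a set of $kr-1$ vertices. So no colour contains $k$ disjoint edges.
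\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be an $r$-graph whose edges are coloured in $t$ colours with no monochromatic $T$. Apply Lemma~\ref{sparse} to the edges of each colour, and let $G$ be the union of the $t$ resulting graphs. Any $m\geq1$ vertices span at most $t(n-r)(m-1)$ edges of $G$. Since $n>r$, every non-empty subgraph of $G$ therefore has a vertex of degree less than $2(n-r)t$, and so $\chi(G)\leq2(n-r)t$. Every edge of $H$ contains an edge of $G$, so $\chi(H)\leq\chi(G)$. This proves the upper bound.

Let $\Delta=\Delta(T)$ and suppose that $\Delta\geq2$. Two edges of $T$ share at most one vertex, so $T$ contains $S_\Delta^r$. Put $d=t(\Delta-1)$ and take a good colouring of $H(r,d)$ with colours from $[d]$. Divide $[d]$ into $t$ groups of size $\Delta-1$, and merge each group into a single colour. The edges of any copy of $S_\Delta^r$ originally had $\Delta$ different colours, so they do not all have the same colour after merging. Hence there is no monochromatic $T$, and $\chi(T,t)>\chi(H(r,d))\geq t(\Delta-1)$. This inequality is trivial if $\Delta=1$.

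Similarly, if $\nu=\nu(T)\geq2$, then $T$ contains $M_\nu^r$, and Lemma~\ref{complete} gives $\chi(T,t)>t(\nu-1)/(r-1)$. This too is trivial if $\nu=1$. Finally, $T$ has at least two edges, so at least one of $\Delta$ and $\nu$ exceeds one. Thus the coefficient of $t$ in the lower bound is positive.
\end{proof}

\section{Extensions and open problems}\label{sect_ext}

The two lower bounds in Theorem~\ref{main} come from stars and from matchings. We now look at these families more closely.

\subsection{Stars and the 1-intersection graph}\label{sub_stars}

For stars the lower bound is never more than one away from the truth.

\begin{theorem}\label{stars}
Let $r,k\geq2$ and $t\geq1$ be integers. Then
\[
t(k-1)+1\leq\chi(S_k^r,t)\leq t(k-1)+2.
\]
Moreover, both values occur:
\begin{enumerate}[label=(\alph*)]
\item\label{star_a} $\chi(S_2^3,t)=t+1$ for all $t\geq2$;
\item\label{star_b} $\chi(S_k^r,t)=t(k-1)+2$ if $r$ is even and at least one of $t$ and $k$ is odd.
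\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is a case of Theorem~\ref{main}. The upper bound is from \cite{GRS}, and we give a short argument which we will need again below. Colour the vertices of an $r$-graph $H$ one at a time, giving each the least positive integer which does not complete a monochromatic edge. Some vertex $v$ receives a colour $j\geq\chi(H)$. For each $i<j$ there is an edge containing $v$ whose other vertices all have colour $i$, and these edges form a star. Hence
\begin{equation}\label{greedy}
H\text{ contains a star with }\chi(H)-1\text{ edges.}
\end{equation}
If $\chi(H)\geq t(k-1)+2$, then in any $t$-edge-colouring $k$ of these edges have the same colour.

For \ref{star_a}, let $H$ be a 3-graph with a good colouring in $t\geq2$ colours. If $H^{[1]}$ has an edge, then $\chi(H)\leq\chi(H^{[1]})\leq t$ by the theorem from \cite{GRS} quoted in Section~\ref{intro}. Otherwise $\chi(H)\leq2$ by \eqref{greedy}. So $\chi(S_2^3,t)\leq t+1$, which matches the lower bound.

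For \ref{star_b}, write $r=2s$ and $d=t(k-1)$. The edges of the complete graph $K_{d+1}$ can be coloured in $t$ colours so that every vertex lies in exactly $k-1$ edges of each colour. Indeed, if $k$ is odd, then $d$ is even, and we decompose $K_{d+1}$ into $d/2$ Hamilton cycles and assign $(k-1)/2$ of them to each colour. If $k$ is even, then $t$ and $d$ are odd, and we decompose $K_{d+1}$ into $d$ perfect matchings and assign $k-1$ of them to each colour.

Let $G$ consist of $(s-1)td+1$ disjoint copies of this edge-coloured graph. Define an $r$-graph $H$ on $V(G)$ as follows. Whenever $f_1,\ldots,f_s$ are edges of $G$ which have the same colour $i$ and lie in $s$ different copies, let $f_1\cup\cdots\cup f_s$ be an edge of $H$ of colour $i$. This colouring is well defined, because an edge of $H$ determines $f_1,\ldots,f_s$.

Every edge of $H$ of colour $i$ through a vertex $v$ contains one of the $k-1$ vertices joined to $v$ in colour $i$ in $G$. Among any $k$ such edges, two therefore share a second vertex. So $H$ has no monochromatic $S_k^r$.

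Now colour the vertices of $H$ with $d$ colours. In each copy of $K_{d+1}$ choose an edge whose ends have the same colour, and record both its edge colour and the colour of its ends. There are $td$ possible records, so $s$ of the chosen edges have the same record. Their union is an edge of $H$ all of whose vertices have the same colour. Thus $\chi(H)\geq d+1$, and so $\chi(S_k^r,t)\geq d+2$.
\end{proof}

The case $k=2$ answers the question of Gy\'arf\'as, Riasanovsky, and Sherman-Bennett.

\begin{theorem}\label{intersection}
For every even $r\geq4$ and every odd $t\geq3$ there is an $r$-graph $H$ with $\chi(H^{[1]})=t$ and $\chi(H)=t+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{stars}\ref{star_b} there is an $r$-graph $H$ with $\chi(H)\geq t+1$ which has a good colouring in $t$ colours, so $\chi(H^{[1]})\leq t$. The edges of a star form a clique in $H^{[1]}$, so \eqref{greedy} gives $\chi(H)\leq\chi(H^{[1]})+1$. All three inequalities must therefore be equalities.
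\end{proof}

For $r=4$ and $t=3$ the example has 40 vertices. It is obtained from ten copies of $K_4$, each properly 3-edge-coloured, by taking all unions of two equally coloured edges from different copies. Note also that the excess of one in Theorem~\ref{intersection} is the largest possible, by the last inequality in the proof.

\subsection{Matchings}\label{sub_matchings}

The chromatic Ramsey number of $M_k^r$ was determined in \cite{BG} for $r=2$, and in \cite{GRS} for $r=3$ and $t=2$. We point out that the general case is a quick consequence of the following theorem of K\v{r}\'i\v{z} \cite{kriz} on generalised Kneser hypergraphs. The case $k=2$ of this theorem is due to Dol'nikov \cite{dolnikov}.

\begin{theorem}[K\v{r}\'i\v{z}]\label{kriz}
Let $k\geq2$, and suppose that the edges of a hypergraph $H$ are coloured in $t$ colours so that no $k$ pairwise disjoint edges have the same colour. Then there is a set $X$ of at most $t(k-1)$ vertices such that $H[V(H)\setminus X]$ has chromatic number at most $k$.
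\end{theorem}

\begin{theorem}\label{matchings}
For all integers $r,k\geq2$ and $t\geq1$,
\[
\chi(M_k^r,t)=k+1+\bigg\lceil\frac{t(k-1)}{r-1}\bigg\rceil.
\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{complete}. For the upper bound, let $H$ be an $r$-graph with a $t$-edge-colouring containing no monochromatic $M_k^r$, and let $X$ be given by Theorem~\ref{kriz}. Properly colour $H[V(H)\setminus X]$ with $k$ colours. Split $X$ into at most $\lceil t(k-1)/(r-1)\rceil$ sets of size at most $r-1$, and give each of these a new colour. None of them contains an edge, so $\chi(H)\leq k+\lceil t(k-1)/(r-1)\rceil$.
\end{proof}

Thus complete hypergraphs are extremal for matchings, whereas for $S_2^3$ they fall short by a factor of order $\sqrt t$.

\subsection{Related open problems}\label{sub_open}

Theorem~\ref{main} gives the order of growth of $\chi(T,t)$ but not, in general, the leading constant. By Theorems~\ref{stars} and~\ref{matchings}, the constant in the lower bound is correct for stars and for matchings.

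\begin{question}
Does $\chi(T,t)/t$ converge as $t\to\infty$ for every acyclic $r$-graph $T$? If so, what is the limit?
\end{question}

For a connected $T$ with $k$ edges our upper bound is $2(r-1)(k-1)t+1$. Unlike the upper bound in \eqref{old} this depends on $r$, so the older bound remains the better one when $r$ is very large compared with $k$ and $t$. It would be interesting to have a bound with the advantages of both.

\begin{question}
Is there an absolute constant $C$ such that $\chi(T,t)\leq Ckt$ for every acyclic uniform hypergraph $T$ with $k$ edges?
\end{question}

Lastly, the construction behind Theorem~\ref{intersection} uses both of its parity assumptions. The results of \cite{GRS} and \cite{BL} give a positive answer to the next question when $r=3$ and when $t\in\{2,4\}$, and we have not been able to decide the other cases.

\begin{question}
Let $H$ be an $r$-graph with $\chi(H^{[1]})=t\geq2$. Must $\chi(H)\leq t$ if $r$ is odd or $t$ is even?
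\end{question}

\end{document}
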